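\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\epi}{\mathsf{epi}}

\begin{document}

\title[The error term for Ulam floating functions]{The error term in the variational formula for Ulam floating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine surface area, indicatrix of Dupin, log-concave function, rate of convergence, Ulam floating function.}

\begin{abstract}
Liu, Werner, Ye and Zhang obtained the affine surface area of a log-concave function as the first term of the mass lost in passing to its Ulam floating function. We study the error in this formula. For every integrable log-concave function we prove a direct and a converse estimate, which compare the error with the mean deviation of small sections from the indicatrix of Dupin. Under two-sided bounds on the Hessian we find the exact order of the error, show that a second term exists if and only if the Hessian has a square integrable gradient, and compute this term. We also determine the optimal range of $L^q$ convergence in the formula.

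\vskip 2mm \noindent
{\em 2020 Mathematics Subject Classification:} 52A20, 52A38, 52A41.
\end{abstract}

\maketitle

\section{Introduction}

Affine surface area goes back to Blaschke \cite{Bl}. Sch\"utt and Werner \cite{SW90} showed that, for every convex body, it is the first term of the volume lost in passing to the convex floating body. Huang, Slomka and Werner \cite{HSW} proved the corresponding formula for the Ulam floating body, or metronoid \cite{HS}, whose boundary consists of the barycenters of the caps of a given volume.

Floating functions were introduced by Li, Sch\"utt and Werner \cite{LSW}, and weighted ones by Sch\"utt, Th\"ale, Turchi and Werner \cite{STTW}. Liu, Werner, Ye and Zhang \cite{LWYZ} defined the Ulam floating functions $\mathsf M_\delta(\psi)$ and $U_\delta(f)=e^{-\mathsf M_\delta(\psi)}$ of a convex function $\psi:\R^n\to\R$ and of $f=e^{-\psi}$. Their main theorem states that, for integrable $f$,
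\begin{equation}\label{old}
\lim_{\delta\to0^+}\delta^{-\frac2{n+2}}\int\big(f-U_\delta(f)\big)\,dx=c_{n+1}\,as(f),\qquad
as(f)=\int(\det\nabla^2\psi)^{\frac1{n+2}}f\,dx,
\end{equation}
where $c_{n+1}=\frac{n+2}{2(n+4)}\big(\frac{n+2}{\mathsf{vol}_n(\mathbf B_2^n)}\big)^{2/(n+2)}$.

These limit theorems say nothing about the speed of convergence. Rates are known for almost polygonal planar bodies, by Sch\"utt and Werner \cite{SW92} and Th\"ale and Winter \cite{TW}. Higher order expansions are known for random polytopes in sufficiently smooth bodies; see Reitzner \cite{Re}. In this paper we relate the error in \eqref{old} to the regularity of $\psi$, in both directions.

Let $n\ge2$ and let $\mathfrak L$ be the class of all lower semicontinuous convex $\psi:\R^n\to(-\infty,\infty]$ with $0<\int e^{-\psi}<\infty$. Let $X$ be the interior of the domain of $\psi$. We replace $\delta$ by
\[
t=c_{n+1}\delta^{\frac2{n+2}},
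\]
and write $u_t=\mathsf M_\delta(\psi)$, $a=(\det\nabla^2\psi)^{1/(n+2)}$ and $a_t=(\det\nabla^2u_t)^{1/(n+2)}$. The error in \eqref{old} is
\[
E(t)=\frac1t\int\big(f-U_\delta(f)\big)\,dx-as(f),\qquad E^*(t)=\sup_{0<s\le t}|E(s)|.
\]

Cut a cap of volume $\delta$ from the epigraph of $\psi$ by a hyperplane of slope $p$, and let $S=S(p,t)\subset\R^n$ be the projection of the section. Suppose that $p=\nabla\psi(x_0)$ and that $\nabla^2\psi(x_0)$ exists and is positive definite. The same construction for the second order Taylor polynomial of $\psi$ at $x_0$ gives an ellipsoid $\D=\{Q\le1\}$, where $Q$ is a quadratic form in $y-x_0$. It is a dilate of the indicatrix of Dupin. Put
\[
\Delta(p,t)=\min\Big\{1,\ \frac1{\mathsf{vol}_n(\D)}\int_{S\triangle\D}|Q-1|\,dy\Big\},
\]
and $\Delta(p,t)=1$ for all other $p$. If $\partial S$ is close to $\partial\D$, then $\Delta$ measures their mean square distance. We integrate $\Delta$ against the affine surface area measure of $U_\delta(f)$:
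\[
\omega(t)=\int_X\Delta(\nabla u_t(x),t)\,a_t(x)e^{-u_t(x)}\,dx .
\]
Our main result assumes no regularity.

\begin{thm}\label{T1}
Let $\psi\in\mathfrak L$. There is $C>0$ such that, for $0<t\le1$,
\begin{align}
|E(t)|&\le C\int_0^t\omega(s)\,\frac{ds}s+Ct,\label{direct}\\
\frac1t\int_0^t\omega(s)\,ds&\le CE^*(2t)+Ct^{\frac1{n+1}}.\label{converse}
\end{align}
Hence $\frac1t\int_0^t\omega=O(t^\sigma)$ implies $E(t)=O(t^\sigma)$ for every $0<\sigma\le1$, and the two conditions are equivalent for $0<\sigma\le\frac1{n+1}$.
\end{thm}

Gaussians have $\omega=0$ and an error of order $t$, so the last term of \eqref{direct} is optimal. We do not know whether the equivalence extends to $\frac1{n+1}<\sigma\le1$ for every $\psi$. We can determine the order of the error in the whole range if
\begin{equation}\label{bdd}
\psi-\tfrac\lambda2\|x\|^2\quad\text{and}\quad\tfrac\Lambda2\|x\|^2-\psi\quad\text{are convex on }\R^n\text{ for some }0<\lambda\le\Lambda .
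\end{equation}
For such $\psi$ write $A=\nabla^2\psi$ and
\[
\Omega(r)=\sup_{\|y\|\le r}\int\|A(x+y)-A(x)\|^2f(x)\,dx .
\]

\begin{thm}\label{T2}
Let $\psi$ satisfy \eqref{bdd}.

\noindent\textbf{(i)} There are $c,C>0$ such that, for $0<t\le1$,
\[
c\big(\Omega(\sqrt t)+t\big)\le E^*(t)+t\le C\big(\Omega(\sqrt t)+t\big).
\]
In particular, for $0<\sigma\le1$, $E(t)=O(t^\sigma)$ if and only if $\Omega(r)=O(r^{2\sigma})$.

\noindent\textbf{(ii)} $E(t)=O(t)$ if and only if $\psi$ has weak third derivatives in $L^2(f\,dx)$. In this case
\[
\int\big(f-U_\delta(f)\big)\,dx=t\,as(f)+t^2as_2(f)+o(t^2),
\]
where
\begin{align*}
as_2(f)=\int\bigg(&\frac{\big\langle A^{-1}\nabla a,\,(n^2+7n+8)\nabla a+(n+4)a\nabla\psi\big\rangle}{2(n+2)(n+6)}\\
&+\frac{(n+4)\,a^2\|T_0\|^2}{6(n+2)^2(n+6)}-\frac{a^2}2\bigg)f\,dx
\end{align*}
and $T_0$ is the trace-free part of the tensor $T=\nabla^3\psi(A^{-1/2}\cdot,A^{-1/2}\cdot,A^{-1/2}\cdot)$.
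\end{thm}

Thus the rate in \eqref{old} detects the weighted Besov regularity of the Hessian. For instance, $E^*(t)$ has the exact order $\sqrt t$ for $\psi=\frac12\|x\|^2+(x_1)_+^2$.

In \cite{LWYZ} it is also stated that \eqref{old} holds with $\int|\mathsf M_\delta(\psi)-\psi|f$ in place of $\int(f-U_\delta(f))$. Our last result strengthens \eqref{old} to norm convergence. It also shows that this second formula needs an additional hypothesis, or a different weight.

\begin{thm}\label{T3}
\textbf{(i)} Let $\psi\in\mathfrak L$. As $t\to0^+$, $(f-U_\delta(f))/(tf)\to a$ almost everywhere in $X$ and in $L^q(f\,dx)$ for all $1\le q<\frac{n+2}{n+1}$. Moreover $\frac1t\int_X(u_t-\psi)e^{-u_t}\to as(f)$.

\noindent\textbf{(ii)} There is a finite $\psi\in\mathfrak L$ with $a\notin L^{(n+2)/(n+1)}(f\,dx)$.

\noindent\textbf{(iii)} There is a finite $\psi\in\mathfrak L$ with $\int(\mathsf M_\delta(\psi)-\psi)f=\infty$ for all $\delta>0$.
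\end{thm}

Three known ideas enter the proofs. The first is Dupin's formula for the curvature of the surface of centers; see \cite{Ry}. The second is Lutwak's way \cite{Lu} of bounding affine surface area by means of a test function. The third is that derivatives of $\det\nabla^2\psi$ control $\nabla^3\psi$ in $L^2$, as in the work of Kolesnikov \cite{Ko}. We combine them to write an average of $E$ as a sum of nonnegative deficits and a term caused by the weight.

Section \ref{S2} fixes the notation, and Section \ref{S3} describes $u_t$ through its Legendre transform. Theorems \ref{T3}, \ref{T1} and \ref{T2} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, in this order.

\section{Background and notations}\label{S2}

We refer to \cite{Ro,Sc} for standard facts on convexity. From now on $|S|$ denotes volume, $\|\cdot\|$ is the Euclidean norm of vectors, matrices and tensors, and a dot denotes $\partial/\partial t$. Always $0<t\le2$. Positive constants $c,C$ depend only on $n$ and $\psi$ and may change from line to line. We write $F\approx G$ for $cG\le F\le CG$.

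Every $\psi\in\mathfrak L$ satisfies $\psi\ge c\|x\|-C$. Let $\psi^*$ be its Legendre transform and $P$ the interior of the domain of $\psi^*$. Then $0\in P$, and $p\in P$ if and only if $\psi-\langle p,\cdot\rangle$ has bounded sublevel sets.

A lower semicontinuous convex function $\varphi$ is twice differentiable, in the sense of Alexandrov, almost everywhere in the interior of its domain. Let $R_\varphi$ be the set where $\nabla^2\varphi$ exists and is positive definite. Then $\nabla\varphi$ maps $R_\varphi$ bijectively onto $R_{\varphi^*}$, the Hessians at corresponding points are inverse to each other, and for Borel $F\ge0$
\begin{equation}\label{cov}
\int F(\nabla\varphi)\det\nabla^2\varphi=\int_{R_{\varphi^*}}F;
\end{equation}
see \cite{Mc}. Where $\psi^*$ is twice differentiable we write
\[
x_0=\nabla\psi^*(p),\qquad z_0=\psi(x_0),\qquad B=\nabla^2\psi^*(p).
\]
Thus $as(f)=\int_P(\det B)^{\frac{n+1}{n+2}}e^{-z_0}\,dp$.

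Let $S\subset\R^n$ be a convex body with barycenter $b$, and let $\Cov S$ be the covariance matrix of the uniform distribution on $S$. Put $\|y\|_S^2=\langle(\Cov S)^{-1}y,y\rangle$. Then $b-S\subset n(S-b)$, and
\[
\{\|y\|_S\le c\}\subset S-b\subset\{\|y\|_S\le C\}.
\]
Let $\ell(S)$ be the affine invariant $|S|^{-2}\det\Cov S$, normalized to equal $1$ for ellipsoids. Blaschke's inequality and John's theorem give $1\le\ell(S)\le C$; see \cite{MP}.

We use the Brascamp--Lieb inequality \cite{BL}. If $u\in C^2(X)$ has positive definite Hessian, $\int_Xe^{-u}<\infty$ and $\phi\in C^1(X)\cap L^2(e^{-u})$, then
\begin{equation}\label{BL}
\int_X\phi^2e^{-u}\le\frac{(\int_X\phi e^{-u})^2}{\int_Xe^{-u}}+\int_X\langle(\nabla^2u)^{-1}\nabla\phi,\nabla\phi\rangle e^{-u}.
\end{equation}

For $\alpha>0$ let $\A_\alpha\phi(t)=\alpha t^{-\alpha}\int_0^ts^{\alpha-1}\phi(s)\,ds$. These averages commute, and $\A_\alpha(\phi+\alpha^{-1}t\dot\phi)=\phi$ if $t^\alpha\phi\to0$ as $t\to0$. Throughout,
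\[
\gamma=\frac{(n+1)(n+4)}{2(n+2)}>1 .
\]
Fubini's theorem gives, for $\phi\ge0$,
\begin{equation}\label{kernel}
c\,\A_1\phi(\tfrac34t)\le\A_1\A_\gamma\phi(t)=\frac{\gamma}{(\gamma-1)t}\int_0^t\Big(1-\Big(\frac st\Big)^{\gamma-1}\Big)\phi(s)\,ds\le C\A_1\phi(t).
\end{equation}
For bounded $\phi$, the triangle inequality gives
\begin{equation}\label{invert}
n\sup_{(0,t]}|\phi|\le\sup_{(0,t]}|(n+1)\phi+\A_\gamma\phi| .
\end{equation}

\section{Ulam floating functions}\label{S3}

As in \cite{LWYZ}, $\mathsf M_\delta(\epi\,\psi)$ is the set of barycenters of probability densities on $\epi\,\psi$ that are bounded by $1/\delta$. We set $u_t(x)=\inf\{z:(x,z)\in\mathsf M_\delta(\epi\,\psi)\}$. Then $u_t\ge\psi$, and $u_t=\infty$ outside $X$. Using small balls one sees that $u_t\downarrow\psi$ on $X$ as $t\downarrow0$. If $l$ is affine, integrating $l(y)-z$ against such a density gives
\begin{equation}\label{bath}
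u_t(x)\ge l(x)-\frac1{2\delta}\int(l-\psi)_+^2 .
\end{equation}

For $p\in P$ let $\psi_p=\psi-\langle p,\cdot\rangle+\psi^*(p)$, so that $\min\psi_p=0$. Define $H=H(p,t)$ and $g=(H-\psi_p)_+$ by $\int g=\delta$. Then $S=\{\psi_p\le H\}$, and
\[
\mathcal C(p,t)=\{(y,z):\psi(y)\le z\le\langle p,y\rangle-\psi^*(p)+H\}
\]
is the cap of slope $p$ and volume $\delta$. Its barycenter $(x_t,z_t)$ is given by
\[
x_t=\frac1\delta\int yg(y)\,dy,\qquad z_t=\langle p,x_t\rangle-v_t,\qquad v_t=\psi^*-h,\qquad h=H-\frac1{2\delta}\int g^2 .
\]
Let $b$ be the barycenter of $S$, let $\ell=\ell(S)$, and put
\[
\hat h=\frac ht,\qquad\eta=\dot h,\qquad k=\frac{n+2}{n+4}\dot H,\qquad m=\frac k\eta .
\]
All these are functions of $(p,t)$, and $\nabla$ acts on them in the variable $p$. A subscript $s$ means that $t$ is replaced by $s$. If $\psi$ is a quadratic polynomial, a direct computation gives
\begin{equation}\label{quad}
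x_t=x_0,\qquad\hat h=\eta=k=a,\qquad H=\frac{n+4}{n+2}\,ta .
\end{equation}

\begin{prp}\label{dupin}
The function $v_t(p)$ is $C^2$ in $(p,t)$, and
\[
\nabla v_t=x_t,\qquad B_t:=\nabla^2v_t=\frac{|S|}\delta\Cov S .
\]
The map $p\mapsto x_t$ is a diffeomorphism of $P$ onto $X$, with $u_t(x_t)=z_t$, $\nabla u_t(x_t)=p$ and $\dot u_t(x_t)=\eta$. Moreover
\begin{gather}
\eta=\frac{n+2}{4t\delta}\int g^2,\qquad k=\frac{(n+2)^2\,\delta}{2(n+4)\,t|S|},\qquad\det B_t=\ell k^{-(n+2)},\label{f1}\\
t\dot\eta=\tfrac{n+4}2(k-\eta),\qquad t\dot x_t=\tfrac{n+2}2(b-x_t).\label{f2}
\end{gather}
Consequently $\hat h=\A_1\eta$, $\eta=\A_{(n+4)/2}k$ and $x_t=\A_{(n+2)/2}b$.
\end{prp}

\begin{proof}
The convex function $\Phi(p,r)=r+\frac1{2\delta}\int(\langle p,y\rangle-r-\psi(y))_+^2dy$ is $C^2$ for $p\in P$ and $r<\psi^*(p)$. Its minimum in $r$ is attained at $r=\psi^*(p)-H$ and equals $v_t(p)$. At this point the Hessian of $\Phi$ is $\frac1\delta\int_S(y,-1)\otimes(y,-1)\,dy$. The implicit function theorem gives the regularity of $v_t$ and the formula for $\nabla v_t$, and $B_t$ is the Schur complement. As $B_t>0$, the map $p\mapsto x_t\in X$ is an injective local diffeomorphism.

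To see that it is onto, fix $x\in X$ and minimize
\[
\Psi(l)=\frac1{2\delta}\int(l-\psi)_+^2-l(x)
\]
over affine $l$. This functional is convex and lower semicontinuous. It tends to infinity along every ray, since $\psi$ is bounded near $x$. So a minimizer $l$ exists. If $l_0$ supports $\psi$ at $x$, then
\[
\Psi\big((1-\varepsilon)l_0+\varepsilon(\psi(x)+1)\big)\le-\psi(x)-\varepsilon+O(\varepsilon^2).
\]
Therefore $\Psi(l)<-\psi(x)$, which forces $0<\int(l-\psi)_+^2<\infty$. Some sublevel set of $\psi-l$ then has positive finite volume, so the slope $p$ of $l$ lies in $P$. Stationarity of $\Psi$ at $l$ says that $(l-\psi)_+=g$ and $x=x_t(p)$.

The barycenter $(x_t,z_t)$ belongs to $\mathsf M_\delta(\epi\,\psi)$, and \eqref{bath} gives $u_t(x_t)\ge z_t$. Hence $u_t$ is the Legendre transform of $v_t$ on $X$, which yields $\nabla u_t$ and $\dot u_t$.

Finally, $\partial H/\partial\delta=1/|S|$ and $t\dot\delta=\frac{n+2}2\delta$. This gives the formulas for $\eta$, $k$ and $\dot x_t$. Differentiating $H=h+\frac2{n+2}t\eta$ gives the formula for $\dot\eta$. The determinant of $B_t$ is a dimensional constant times $\ell k^{-(n+2)}$, and the constant is $1$ by \eqref{quad}.
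\end{proof}

Let $\rho=\rho(p,t)$ be the width of $\mathcal C(p,t)$ in the vertical direction, and put $\Xi=t\eta\langle B_tp,p\rangle$.

\begin{lem}\label{comp}
\textbf{(i)} $H\approx h\approx t\eta\approx tk\approx\delta/|S|$ and $H(p,2t)\approx H(p,t)$.

\noindent\textbf{(ii)} The function $t^{-n/2}k^{-(n+1)}$ is nonincreasing in $t$.

\noindent\textbf{(iii)} At the point $x_t$ one has $ch\le u_t-\psi\le h$, and $u_t-\psi\approx ta_t\approx t\dot u_t$.

\noindent\textbf{(iv)} $\rho$ is nondecreasing in $t$, $\rho(p,2t)\le C\rho(p,t)$, and
\[
\rho\approx h+\sqrt\Xi,\qquad\rho\le C(z_t-\min\psi).
\]
\end{lem}

\begin{proof}
The function $g$ is concave on $S$, so $H|S|/(n+1)\le\delta\le H|S|$. Also $\delta^2/|S|\le\int g^2\le H\delta$, and $\delta$ is a convex function of $H$. This gives (i).

By the Brunn--Minkowski inequality, $\delta^{1/(n+1)}$ is concave in $H$. So $|S|^{n+1}\delta^{-n}$ is nonincreasing, which is (ii).

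Next, $u_t(x_t)-\psi(x_t)=h-\psi_p(x_t)$. Jensen's inequality for the density $g/\delta$ gives $\psi_p(x_t)\le H-\frac1\delta\int g^2$. With \eqref{f1} this proves (iii).

The cap $\mathcal C(p,2t)$ contains $\mathcal C(p,t)$ and lies in a dilate of it with ratio $H(p,2t)/H(p,t)$. The width $\rho$ is comparable to $H$ plus the oscillation of $\langle p,\cdot\rangle$ on $S$, and this oscillation is comparable to $\sqrt\Xi$. The last bound holds because $(x_t,z_t)$ is the barycenter of the cap.
\end{proof}

\section{Ulam floating functions and affine surface area}\label{S4}

We put $q_0=\frac{n+2}{n+1}$ and $F_t=\frac1t\min\{1,u_t-\psi\}$ on $X$.

\begin{lem}\label{point}
If $\psi$ is twice differentiable at $x\in X$, then $(u_t(x)-\psi(x))/t\to a(x)$.
\end{lem}

\begin{proof}
Let $\psi^\pm$ be the Taylor polynomial at $x$ with $\nabla^2\psi(x)$ replaced by $\nabla^2\psi(x)\pm\varepsilon I$. For small $t$, the cap of $\epi\,\psi^+$ with slope $\nabla\psi(x)$ lies in $\epi\,\psi$. By \eqref{quad},
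\[
u_t(x)-\psi(x)\le t\,(\det\nabla^2\psi^+)^{1/(n+2)}.
\]
If $a(x)>0$, let the affine function $l$ define the corresponding cap of $\epi\,\psi^-$. For small $t$ we have $(l-\psi)_+\le(l-\psi^-)_+$, so \eqref{bath} gives $u_t(x)-\psi(x)\ge t(\det\nabla^2\psi^-)^{1/(n+2)}$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{weak}
For all $r>0$, one has $\int_{\{F_t>r\}}f\le Cr^{-q_0}$.
\end{lem}

\begin{proof}
On $Y=\{rt<u_t-\psi\le1\}$ we have $f\le e^{1-u_t}$ and, by Lemma \ref{comp}, $\det\nabla^2u_t\ge cr^{n+2}$. Since $\nabla u_t$ is injective,
\[
|Y\cap\{\|\nabla u_t\|\le L\}|\le CL^nr^{-(n+2)}.
\]
The convex set $\{u_t\le z\}$ lies in a ball of radius $C(1+z-\min\psi)$, so the coarea formula gives $\int_X\|\nabla u_t\|e^{-u_t}\le C$. Hence $\int_Yf\le C(L^{-1}+L^nr^{-(n+2)})$. The choice $L=r^{q_0}$ gives $\int_Yf\le Cr^{-q_0}$.

By Lemma \ref{comp}(iii), $u_{2s}-\psi\le C(u_s-\psi)$. So if $u_t(x)-\psi(x)>1$, then $c<u_s(x)-\psi(x)\le1$ for some $s=2^{-j}t$. Summing the previous bound over $j$ gives $\int_{\{u_t-\psi>1\}}f\le Ct^{q_0}$. This suffices, because $F_t\le1/t$.
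\end{proof}

It follows that $\int F_tf\le C$ and $t\int F_t^2f\le Ct^{1/(n+1)}$. As $y^je^{-y}\le C\min\{1,y\}^j$ for $j=1,2$ and $y\ge0$, we get
\begin{equation}\label{mom}
\int_X\dot u_te^{-u_t}\le C,\qquad t\int_X\dot u_t^2e^{-u_t}\le Ct\int F_t^2f\le Ct^{\frac1{n+1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The functions $\frac1t(1-e^{\psi-u_t})$ and $\frac1t(u_t-\psi)e^{\psi-u_t}$ are at most $F_t$. They tend to $a$ almost everywhere by Lemma \ref{point}. By Lemma \ref{weak}, $F_t^q$ is uniformly integrable with respect to $f\,dx$ for $q<q_0$. Vitali's theorem applies.

(ii) Let $\psi=\phi(\|x\|)$, where $\phi(r)=r$ on $[0,1]$. Continue $\phi$ as a $C^1$ function by alternating two steps: solve $\phi''=M_j\phi'^2$ until $\phi$ has increased by $1$, and then continue linearly over an interval of length $1$. If the $j$-th curved piece starts at $r_j$, it contributes at least
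\[
c\int\big(\phi''(\phi'/r)^{n-1}\big)^{\frac1{n+1}}r^{n-1}e^{-\phi}\,dr\ge cM_j^{\frac1{n+1}}e^{-\phi(r_j)-1}
\]
to $\int a^{q_0}f$. Choose $M_j$ inductively so that these numbers are at least $1$.

(iii) Let $\psi=\|x\|+\sum_{j\ge1}N_j(\|x\|-j)_+$ with $N_j>0$. Fix $j$ and $0<s\le1$. Put
\[
\tau=\frac{\delta}{8s(2j+8)^{n-1}},\qquad l(y)=\tau+\frac{\tau}{4s}(y_1-j),
\]
and suppose that $N_j\ge\tau/(2s)$. Then $l-\psi\le\tau$ everywhere, and $l(y)>\psi(y)$ implies $y_1>j-4s$ and $\|y\|<j+4s$. Hence $\frac1{2\delta}\int(l-\psi)_+^2\le\tau/2$. By \eqref{bath} and symmetry, $u_t\ge\tau/4$ on the sphere $\|x\|=j-s$.

Now $\int_0^1ds/s=\infty$, and on $\{\|x\|\le j\}$ the function $\psi$ depends only on $N_1,\dots,N_{j-1}$. So we can choose $N_j$ inductively such that $\int(\mathsf M_{1/j}(\psi)-\psi)f\ge j$ for all $j$. Since $\mathsf M_\delta(\psi)$ increases with $\delta$, the claim follows.
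\end{proof}

\section{The error term for arbitrary log-concave functions}\label{S5}

Let $V(t)=\int(f-e^{-u_t})$ and $W=V/t$. Thus $E=W-as(f)$, and $W=\A_1\dot V$. We use two measures on $P$:
\[
d\mu_t=\eta^{-(n+1)}e^{-z_t}\,dp,\qquad d\nu_t=\eta\det B_t\,e^{-z_t}\,dp=\ell m^{-(n+2)}d\mu_t\approx d\mu_t .
\]
The second is the image of $\dot u_te^{-u_t}dx$ under $\nabla u_t$. Hence $\dot V=\nu_t(P)$ and $\omega\approx\int\Delta\,d\mu_t$. By \eqref{mom}, $\dot V$ and $N=\mu_t(P)$ are bounded.

Since $\nabla\eta=-\dot x_t$, formula \eqref{f2} gives
\[
\Gamma:=t\eta^{-1}\langle B_t^{-1}\nabla\eta,\nabla\eta\rangle\approx\|b-x_t\|_S^2\le C .
\]
Put $\Theta(m)=m^{-(n+2)}-1+(n+2)(m-1)\approx(m-1)^2$, and
\begin{gather*}
G(t)=\int\big((\ell-1)m^{-(n+2)}+\Theta(m)\big)d\mu_t,\qquad\bar\Gamma(t)=\int\Gamma\,d\nu_t,\\
R(t)=\int(h+t|\dot z_t|)\,d\mu_t .
\end{gather*}
The first lemma controls the variation of the weight $e^{-z}$ over the caps.

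\begin{lem}\label{weight}
\textbf{(i)} $R\le C\int\rho\,d\mu_t\le Ct^{1/(n+1)}$.

\noindent\textbf{(ii)} $R+\int\Xi\,d\mu_t\le C(\bar\Gamma+t)$.
\end{lem}

\begin{proof}
We have $\dot z_t=\eta-\langle p,\nabla\eta\rangle$. By the Cauchy--Schwarz inequality, $t|\langle p,\nabla\eta\rangle|\le\sqrt{\Xi\,\Gamma}$.

(i) The first inequality follows from this and Lemma \ref{comp}(iv). By \eqref{mom}, $\int h\,d\mu_t\le Ct^{1/(n+1)}$. By Lemma \ref{comp}(iv),
\[
\sqrt\Xi\le C\,\Xi^{\frac1{n+1}}(z_t-\min\psi)^{\frac{n-1}{n+1}}.
\]
Let $\kappa$ be the Gauss curvature of the level sets of $u=u_t$ in $\R^n$. Then
\[
\kappa\|\nabla u\|^{n+1}=\det\nabla^2u\,\langle(\nabla^2u)^{-1}\nabla u,\nabla u\rangle,
\]
so $a_t\,\Xi^{1/(n+1)}\approx(t\kappa)^{1/(n+1)}\|\nabla u\|$. The coarea formula gives
\[
\int\sqrt\Xi\,d\mu_t\le Ct^{\frac1{n+1}}\int_{\min\psi}^\infty(z-\min\psi)^{\frac{n-1}{n+1}}e^{-z}\int_{\{u=z\}}\kappa^{\frac1{n+1}}\,d\mathcal H^{n-1}\,dz .
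\]
On each level set $\int\kappa\le C$, and the area is at most $C(1+z-\min\psi)^{n-1}$. H\"older's inequality finishes the proof of (i).

(ii) We have $\nabla_x\dot u_t=B_t^{-1}\nabla\eta$. So \eqref{BL} with $\phi=\dot u_t$, together with \eqref{mom}, gives $\int h\,d\mu_t\le C(\bar\Gamma+t)$. Since $\nabla z_t=B_tp$,
\[
t\operatorname{div}\big(\eta^{-n}e^{-z_t}p\big)=\big(nt\eta-nt\langle p,\nabla\eta\rangle-\Xi\big)\eta^{-(n+1)}e^{-z_t}.
\]
By the divergence theorem, the left side has nonnegative integral over every convex body in $P$ that contains $0$. Use $n\sqrt{\Xi\Gamma}\le\frac12\Xi+\frac{n^2}2\Gamma$ and exhaust $P$ by such bodies. This gives $\int\Xi\,d\mu_t\le\int(2nt\eta+n^2\Gamma)\,d\mu_t$, and (ii) follows.
\end{proof}

\begin{lem}\label{ode}
Let $M=(n+1)\dot V+N$. Then $M$ is locally absolutely continuous, and
\begin{align}
t\dot M&=(n+1)\bar\Gamma+O(G+R)\quad\text{for almost every }t,\label{o1}\\
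\A_\gamma W&=\A_1N+\A_1\A_\gamma G+O(\A_1R).\label{o2}
\end{align}
\end{lem}

\begin{proof}
Differentiate $N$ with $p$ fixed, and $\dot V=\int_X\dot u_te^{-u_t}$ with $x$ fixed. From $\dot u_t(x)=\eta(\nabla u_t(x),t)$ we get $t\ddot u_t=t\dot\eta+\eta\Gamma$. By \eqref{f2},
\begin{align*}
t\dot N&=-\int\Big(\tfrac{(n+1)(n+4)}2(m-1)+t\dot z_t\Big)d\mu_t,\\
t\ddot V&=\int\Big(\tfrac{n+4}2(m-1)+\Gamma-t\eta\Big)d\nu_t .
\end{align*}
The integrals of the absolute values are bounded, so Fubini's theorem justifies the differentiation. Since
\[
|(m-1)(\ell m^{-(n+2)}-1)|\le C\big(\ell-1+(m-1)^2\big),
\]
we obtain \eqref{o1}. Moreover
\[
\dot V=N-(n+2)\int(m-1)\,d\mu_t+G=N+\gamma^{-1}t\dot N+G+O(R).
\]
Applying $\A_1\A_\gamma$ and using \eqref{kernel} gives \eqref{o2}.
\end{proof}

In the rest of this section, $p$ ranges over the points of $P$ where $\psi^*$ is twice differentiable. We write $Y=B_t^{-1/2}BB_t^{-1/2}$, and $a=a(x_0)$ if $B>0$.

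\begin{lem}\label{alg}
One has
\[
\Delta\approx\min\{1,\ \|Y-I\|^2+\ell-1+\|b-x_0\|_S^2\}.
\]
There is $c_0\in(0,1)$ such that $\Delta\le c_0$ implies $(k/a-1)^2\le C\Delta$ and $\|y\|_S^2\approx Q(x_0+y)$.
\end{lem}

\begin{proof}
We may assume $B>0$. Let $r=|S|/|\D|$ and $Z=B^{-1/2}B_tB^{-1/2}$, which is similar to $Y^{-1}$. Proposition \ref{dupin} for the Taylor polynomial gives $B=|\D|\Cov\D/\delta$ and $r=a/k$. In coordinates where $\D$ is the unit ball we therefore have $Z=(n+2)r\Cov S$ and $\det Z=\ell r^{n+2}$. Since $\int_{S\triangle\D}|Q-1|=\int_S(Q-1)-\int_\D(Q-1)$,
\begin{align*}
\frac{n+2}{|\D|}\int_{S\triangle\D}|Q-1|={}&\Big[\operatorname{tr}Z+2-(n+2)(\det Z)^{\frac1{n+2}}\Big]\\
&+(n+2)r\big(\ell^{\frac1{n+2}}-1+Q(b)\big).
\end{align*}
The bracket is the deficit in the arithmetic-geometric mean inequality for the eigenvalues of $Z$ and two ones. It is comparable to $\|Z-I\|^2$ near $I$, and it is bounded below away from $I$. For $Z$ near $I$ we have $r\approx1$ and $\Cov S\approx\Cov\D$. All claims follow.
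\end{proof}

\begin{proof}[Proof of \eqref{direct}]
We first show that, for fixed $p$,
\begin{equation}\label{ptw}
\ell-1+(m-1)^2+\Gamma\le C\big(\Delta+\A_{(n+2)/2}\Delta\big).
\end{equation}
The left side is bounded, so we may assume $\Delta(p,t)\le c_0$. Then, for $s\le t$,
\[
\frac st\Big|\frac{k_s}a-1\Big|+\|b_s-x_0\|_{S}\le C\sqrt{\Delta(p,s)},\qquad S=S(p,t).
\]
If $\Delta(p,s)\le c_0$, this follows from Lemma \ref{alg} and $Q_t\le Q_s$. Otherwise it suffices that the left side is bounded, which holds because $sk_s\le Ctk_t$ and $b_s,x_0\in S$. Now $\eta=\A_{(n+4)/2}k$ and $x_t=\A_{(n+2)/2}b$, so
\[
|\eta/a-1|+\|x_t-x_0\|_S\le C\A_{(n+2)/2}\sqrt\Delta .
\]
With Lemma \ref{alg} and Jensen's inequality this gives \eqref{ptw}.

Let $K\ge1$. On $\{\rho(p,t)\le K\}$ and for $s\le t$, we have $|z_s-z_t|\le K$. So $d\mu_t\le Ce^K(t/s)^{n/2}d\mu_s$ there, by Lemma \ref{comp}(ii). By Lemmas \ref{comp}(iv) and \ref{weight}(ii), $\mu_t(\rho>K)\le CK^{-1}(\bar\Gamma+t)$. Integrating \eqref{ptw} over $\{\rho\le K\}$ therefore gives
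\[
G+\bar\Gamma\le Ce^K(\omega+\A_1\omega)+CK^{-1}(\bar\Gamma+t).
\]
Fix $K$ large and use Lemma \ref{weight}(ii) again. We get $G+\bar\Gamma+R\le C(\omega+\A_1\omega+t)$, and hence
\[
\int_0^t(G+\bar\Gamma+R)\frac{ds}s\le C\,\Sigma(t),\qquad\Sigma(t):=\int_0^t\omega(s)\frac{ds}s+t .
\]
We may assume $\Sigma(t)<\infty$. By \eqref{o1}, $M(0^+)$ exists and $|M-M(0^+)|\le C\Sigma$. By \eqref{o2} and \eqref{kernel},
\[
(n+1)W+\A_\gamma W=\A_1M+O(\Sigma)=M(0^+)+O(\Sigma).
\]
Theorem \ref{T3} shows that $M(0^+)=(n+2)as(f)$. Thus $|(n+1)E+\A_\gamma E|\le C\Sigma$, and \eqref{invert} concludes the proof.
\end{proof}

The converse needs two more lemmas.

\begin{lem}\label{steiner}
For $0\le\sigma\le1$ let $B^\sigma=(1-\sigma)B_t+\sigma B$ and $Z^\sigma=(1-\sigma)(x_t,z_t)+\sigma(x_0,z_0)$. For every Borel $F\ge0$,
\[
\int_0^1\!\!\int_PF(Z^\sigma)\,h\det B^\sigma\,dp\,d\sigma\le\int_X\int_{\psi(x)}^{u_t(x)}F(x,z)\,dz\,dx .
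\]
\end{lem}

\begin{proof}
Let $u^\sigma(x)=\sup_{p\in P}\big(\langle p,x\rangle-v_t(p)-\sigma h(p,t)\big)$. For $x\in X$, this is convex in $\sigma$ and decreases from $u_t(x)$ to $\psi(x)$.

Let $0<\sigma<1$ and $x=\nabla(v_t+\sigma h)(p)$. Then $x\in X$ and $Z^\sigma=(x,u^\sigma(x))$. Also $-h(p,t)$ is a subgradient of $u^\sigma(x)$ in $\sigma$, so $h$ is at most the absolute value of the left derivative $\partial^-_\sigma u^\sigma(x)$. By \eqref{cov} for $v_t+\sigma h$, the inner integral on the left is at most
\[
\int_XF(x,u^\sigma(x))\,|\partial^-_\sigma u^\sigma(x)|\,dx .
\]
It remains to integrate in $\sigma$.
\end{proof}

\begin{lem}\label{breg}
Let $\beta=\|x_0-x_t\|_S$. Then $u_t(x_0)-\psi(x_0)\ge h(1+c\beta^2)$.
\end{lem}

\begin{proof}
Note that $\beta\le C$. Put $L(y)=\varepsilon H\langle(\Cov S)^{-1}(x_0-x_t),y-x_t\rangle$ with a small constant $\varepsilon$. Then $\int gL=0$, $L(x_0)=\varepsilon H\beta^2$, and $|L|\le C\varepsilon H\beta\le H/3$ on $S$.

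Let $y$ be a point of the domain of $\psi$ outside $S'=x_0+2(S-x_0)$. Then $y=x_0+r(y'-x_0)$ with $r>2$ and $\psi_p(y')=H$. So $\psi_p(y)\ge rH$ and $L(y)\le(2r-1)H/3$, whence $H-\psi_p(y)+L(y)\le0$. It follows that
\[
\int(H-\psi_p+L)_+^2\le\int_{S'}(g^2+2gL+L^2)\le\int g^2+C\varepsilon^2H^2\beta^2|S| .
\]
Apply \eqref{bath} at $x_0$ with $l=\langle p,\cdot\rangle-\psi^*(p)+H+L$. We get $u_t(x_0)-\psi(x_0)\ge h+(\varepsilon-C\varepsilon^2)H\beta^2$.
\end{proof}

\begin{proof}[Proof of \eqref{converse}]
Write $\epsilon=t^{1/(n+1)}$ and $\T(t)=E^*(t)+\epsilon$. Let
\[
P_t=\{p:\rho(p,t)\le1\},\qquad[F]=\int_{P_t}Fe^{-z_0}\,dp .
\]
For $p\in P_t$, the values of $e^{-z}$ on $\mathcal C(p,t)$ agree up to a factor $1+O(\rho)$. Recall that $\hat h\det B_t\approx\hat h^{-(n+1)}$.

\vskip1mm\noindent{\it Step 1: the caps with $\rho>1$ are negligible.}
In Lemma \ref{steiner}, let $F(x,z)$ be $e^{-z}$ times the vertical width of the cap with barycenter $(x,z)$. The right side is then $\int_0^t\int\rho\,d\nu_s\,ds\le Ct\epsilon$.

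Let $\frac14\le\sigma\le\frac12$ and $\mathcal C=\mathcal C(p,t)$. Then $\det B^\sigma\ge4^{-n}\det(B+B_t)$ and $Z^\sigma+c(\mathcal C-\mathcal C)\subset\mathcal C$. A cap containing $Z^\sigma$ contains one of the points $Z^\sigma\pm y$ for each $y\in c(\mathcal C-\mathcal C)$. So its vertical width is at least $c\rho(p,t)$. Therefore
\begin{equation}\label{neg}
\big[\rho\,\hat h\det(B+B_t)\big]\le C\epsilon .
\end{equation}
The arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
(n+2)(\det B)^{\frac{n+1}{n+2}}\le(n+1)\hat h\det B+\hat h^{-(n+1)},
\end{equation}
and the right side is at most $C\hat h\det(B+B_t)$. As $s\to0$, the cap $\mathcal C(p,s)$ shrinks to the point $(x_0,z_0)$. So the sets $P_s\setminus P_{2s}$, with $s=2^{-j}t$ and $j\ge1$, cover the complement of $P_t$. On each of them $\rho(p,s)\ge c$. Summing \eqref{neg} over these $s$ gives
\begin{equation}\label{as}
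as(f)=\big[(\det B)^{\frac{n+1}{n+2}}\big]+O(\epsilon).
\end{equation}

\vskip1mm\noindent{\it Step 2: the determinant.}
By \eqref{cov}, $V\ge\int_P(1-e^{-(u_t-\psi)(x_0)})\det B\,e^{-z_0}dp$. Lemma \ref{breg}, the bound $h\le\rho$ and \eqref{neg} give
\begin{equation}\label{s2a}
\big[\hat h(1+c\beta^2)\det B\big]\le W+C\epsilon .
\end{equation}
Define $J$ by $\A_1(\eta^{-(n+1)})=\hat h^{-(n+1)}(1+J)$. Since $\hat h=\A_1\eta$, and $\eta_s\approx\hat h$ for $t/2\le s\le t$, the convexity of $y^{-(n+1)}$ gives
\[
J\ge\frac ct\int_{t/2}^t(\eta_s/\hat h-1)^2ds .
\]
On $P_t$ we have $e^{-z_0}\le(1+C\rho(p,s))e^{-z_s}$ for $s\le t$. By Lemma \ref{weight}(i) and \eqref{o2},
\begin{equation}\label{s2b}
\big[\hat h^{-(n+1)}(1+J)\big]\le\A_1N+C\epsilon\le\A_\gamma W-\A_1\A_\gamma G+C\epsilon .
\end{equation}
Let $\theta=\hat h^{n+2}\det B$. The deficit in \eqref{amgm} is at least $c\,\hat h^{-(n+1)}(\sqrt\theta-1)^2$. Add $n+1$ times \eqref{s2a} to \eqref{s2b}, and subtract $n+2$ times \eqref{as}. This gives
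\begin{equation}\label{s2c}
\big[\hat h^{-(n+1)}\big((\sqrt\theta-1)^2+\theta\beta^2+J\big)\big]+\A_1\A_\gamma G\le C\T(t).
\end{equation}
From \eqref{amgm}, \eqref{as} and \eqref{s2b} we also get $[\hat h\det B]\ge W-C\T(t)$.

\vskip1mm\noindent{\it Step 3: the shape.}
Lemma \ref{steiner} with $F=e^{-z}$, together with \eqref{neg}, gives
\[
\Big[\hat h\int_0^1\det B^\sigma d\sigma\Big]\le W+C\epsilon .
\]
By Lemma \ref{comp}(iii) and \eqref{mom},
\[
\int_P\hat h\det B_t\,e^{-z_t}dp\ge\frac1t\int_X(u_t-\psi)e^{-u_t}\ge W-Ct\int F_t^2f\ge W-C\epsilon .
\]
So $[\hat h\det B_t]\ge W-C\epsilon$, by Lemma \ref{weight}(i). Altogether
\[
\Big[\hat h\det B_t\Big(\int_0^1\det((1-\sigma)I+\sigma Y)\,d\sigma-\frac{1+\det Y}2\Big)\Big]\le C\T(t).
\]
We have $\det((1-\sigma)I+\sigma Y)\ge(\det Y)^\sigma$. For $\frac14\le\sigma\le\frac34$ this holds with an extra factor $1+c\min\{1,\|Y-I\|^2\}$. Also $\int_0^1(\det Y)^\sigma d\sigma\ge\sqrt{\det Y}$. Treating the case $\det Y\le\frac12$ separately, we see that the expression in parentheses is at least
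\[
c\min\{1,\|Y-I\|^2\}-C(\sqrt{\det Y}-1)^2 .
\]
Now $\det Y=\theta\ell^{-1}(m\eta/\hat h)^{n+2}$, and by \eqref{f2}
\[
(\eta/\hat h-1)^2\le CJ+\frac Ct\int_{t/2}^t(m_s-1)^2ds .
\]
On $P_t$ we have $\hat h^{-(n+1)}e^{-z_0}dp\approx d\mu_s$ for $t/2\le s\le t$. Hence \eqref{s2c} gives
\[
\big[\hat h^{-(n+1)}\min\{1,\|Y-I\|^2\}\big]\le C(\T+G+\A_1G).
\]
Moreover
\[
\|b-x_0\|_S^2\le C(\Gamma+\beta^2)\le C\big(\Gamma+\theta\beta^2+(\sqrt\theta-1)^2\big),
\]
and $\mu_t(P\setminus P_t)\le C\epsilon$. By Lemma \ref{alg} and \eqref{s2c},
\begin{equation}\label{s3}
\omega\le C(\T+G+\A_1G+\bar\Gamma).
\end{equation}

\vskip1mm\noindent{\it Step 4: averaging.}
By \eqref{s2c} and \eqref{kernel}, $\int_0^{3t/2}G\le Ct\,\T(2t)$. By \eqref{s2c} and \eqref{o2}, $\A_1M=(n+2)as(f)+O(\T)$.

Let $\chi\ge0$ be smooth, supported in $(\frac14,\frac32)$ and equal to $1$ on $[\frac12,1]$. Two integrations by parts give
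\[
\int\chi(s/t)\,s\dot M(s)\,ds=\int\frac{d^2}{ds^2}\big(s\chi(s/t)\big)\,s\big(\A_1M(s)-(n+2)as(f)\big)\,ds=O(t\,\T(2t)).
\]
By \eqref{o1}, $\int_{t/2}^t\bar\Gamma\le Ct\,\T(2t)$. Then \eqref{s3} gives $\int_{t/2}^t\omega\le Ct\,\T(2t)$. Summing over dyadic intervals proves \eqref{converse}.
\end{proof}

The last assertion of Theorem \ref{T1} follows by splitting the integral in \eqref{direct} into dyadic intervals.

\section{The exact order and the second term}\label{S6}

In this section $\psi$ satisfies \eqref{bdd}, so $X=P=\R^n$. We regard functions of $p$ as functions of $x$ through $p=\nabla\psi(x)$. Thus $x_0=x$ and $dp=a^{n+2}dx$. The symbol $\nabla h$ still denotes the gradient in $p$, namely $x-x_t$. We write $\E F=\int Ff\,dx$.

The set $S$ lies between two balls about $x$ with radii comparable to $\sqrt t$. Hence
\[
a\approx k\approx\eta\approx\hat h\approx1,\qquad\nabla^2u_t\approx I,\qquad u_t-\psi\approx t,\qquad\|\nabla h\|\le C\sqrt t .
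\]
In particular
\begin{equation}\label{breg2}
u_t(x)-\psi(x)-h=u_t(x)-u_t(x_t)-\langle p,x-x_t\rangle\approx\|\nabla h\|^2 .
\end{equation}
We have $f(x-y)\le2f(x)+2(\sqrt{f(x-y)}-\sqrt{f(x)})^2$ and $\nabla\sqrt f\in L^2$. So, for bounded $F\ge0$,
\begin{equation}\label{shift}
\E F(\cdot+y)\le2\,\E F+C\|y\|^2\sup F .
\end{equation}
It follows that $\Omega(Lr)\le C_L(\Omega(r)+r^2)$ for every fixed $L$.

\begin{lem}\label{ident}
Let $\xi=a^{n+2}\eta k^{-(n+2)}$ and $\zeta=h-\langle p,\nabla h\rangle$. Then
\begin{equation}\label{id}
(n+1)E+\A_\gamma E=D_1+D_2+D_3+D_4,
\end{equation}
where
\begin{align*}
D_1&=\A_1\E\big((n+1)\eta+a^{n+2}\eta^{-(n+1)}-(n+2)a\big)+\A_1\A_\gamma\E\big(a^{n+2}\eta^{-(n+1)}\Theta(m)\big),\\
D_2&=\tfrac{n+1}t\,\E(u_t-\psi-h),\\
D_3&=\A_1\A_\gamma\E\big(\xi(\ell-1)\big),\\
D_4&=\A_1\A_\gamma\E\big(\xi\ell(e^{-\zeta}-1)\big)-\tfrac{n+1}t\,\E\big(e^{\psi-u_t}-1+u_t-\psi\big).
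\end{align*}
The terms $D_1,D_2,D_3$ are nonnegative, and
\begin{equation}\label{D1}
c\,\E(\hat h-a)^2\le D_1\le C\sup_{s\le t}\E(k_s-a)^2,\qquad D_2\approx t^{-1}\E\|\nabla h\|^2 .
\end{equation}
With $D^*(t)=\sup_{(0,t]}(D_1+D_2+D_3)$ one has $E^*+t\approx D^*+t$.
\end{lem}

\begin{proof}
Since $z_t=\psi(x)+\zeta$, we have $\dot V=\E(\xi\ell e^{-\zeta})$. By \eqref{f2},
\[
\eta k^{-(n+2)}=(1+\gamma^{-1}t\partial_t)\eta^{-(n+1)}+\eta^{-(n+1)}\Theta(m).
\]
Insert this in $\A_\gamma W=\A_1\A_\gamma\dot V$, and add $(n+1)W=\frac{n+1}t\E(1-e^{\psi-u_t})$. Using $\hat h=\A_1\eta$ we obtain \eqref{id}.

The first integrand in $D_1$ is comparable to $(\eta-a)^2$, and the second to $(k-\eta)^2$. So \eqref{D1} follows from Jensen's inequality and \eqref{breg2}.

Next, $|e^{-\zeta}-1|\le C(t+\|\nabla h\|)e^{C\|p\|}$, and $e^{C\|p\|}\in L^2(f\,dx)$. Therefore $|D_4|\le Ct+C\sqrt{tD^*}$. As $D^*$ and $E^*$ are finite, the last claim follows from \eqref{id} and \eqref{invert}.
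\end{proof}

\begin{lem}\label{null}
For all $y$, one has $\E\|A(\cdot+y)-A\|^2\le C\,\E(a(\cdot+y)-a)^2+C\|y\|^2$.
\end{lem}

\begin{proof}
Let $\phi=\psi(\cdot+y)-\psi$, so that $\|\nabla\phi\|\le\Lambda\|y\|$. Put $A_\sigma=A+\sigma\nabla^2\phi$ and $\Psi(\sigma)=\E\det A_\sigma$. The cofactor matrix of the Hessian of a $C^{1,1}$ function is divergence free in the sense of distributions. Hence
\[
\Psi'(\sigma)=-\int\langle\operatorname{cof}A_\sigma\nabla\phi,\nabla f\rangle\,dx .
\]
It follows that $|\Psi(0)+\Psi(1)-2\Psi(\frac12)|\le C\|y\|(\E\|\nabla^2\phi\|^2)^{1/2}$.

The function $\log\det$ is uniformly concave on $\{\lambda I\le A\le\Lambda I\}$. So $\det A_{1/2}\ge\sqrt{\det A_0\det A_1}+c\|\nabla^2\phi\|^2$, that is,
\[
2c\|\nabla^2\phi\|^2\le2\det A_{1/2}-\det A_0-\det A_1+\big(\sqrt{\det A_0}-\sqrt{\det A_1}\big)^2 .
\]
Integrate and apply Young's inequality.
\end{proof}

Now fix a point $x$ where $A=\nabla^2\psi(x)$ exists. Let $\varrho^2=\frac{2(n+4)}{n+2}\,ta(x)$ and
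\[
\varphi(y)=\varrho^{-2}\psi_p(x+\varrho A^{-1/2}y)-\tfrac12\|y\|^2,\qquad
\|\varphi\|_*^2=\int_{\mathbb S^{n-1}}\sup_{0\le r\le L}\varphi(r\vartheta)^2\,d\vartheta .
\]
Here $d\vartheta$ is the uniform probability measure and $L$ is a large constant.

\begin{lem}\label{pert}
\textbf{(i)} $(k-a)^2+t^{-1}\|\nabla h\|^2+\ell-1\le C\|\varphi\|_*^2$.

\noindent\textbf{(ii)} Let $T$ be a symmetric $3$-tensor, $\tau_j=\sum_iT_{iij}$, and $\varphi_3(y)=\frac16T(y,y,y)$. If $\|\varphi-\varrho\varphi_3\|_*=o(\varrho)$ along a sequence $t\to0$, then along this sequence
\[
\frac{k-a}{\sqrt t}\to0,\qquad\frac{\nabla h}t\to\frac{a}{n+2}A^{-1/2}\tau,\qquad\frac{\ell-1}t\to\frac{a\|T_0\|^2}{3(n+2)},
\]
where $\|T_0\|^2=\|T\|^2-\frac3{n+2}\|\tau\|^2$.
\end{lem}

\begin{proof}
In the new coordinates $g$ becomes $\tilde g=(\tilde H-\frac12\|y\|^2-\varphi)_+$, with $\tilde H\approx1$. By \eqref{quad}, $\tilde g$ has the same integral as $g_0=\frac12(1-\|y\|^2)_+$. Choose $L$ so that the ball of radius $L$ contains the supports of $\tilde g$, $g_0$ and $(\tilde H-\frac12\|y\|^2)_+$. Comparing their integrals gives
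\[
|\tilde H-\tfrac12|+\|\tilde g-g_0\|_{L^1}\le C\|\varphi\|_* .
\]
Let $1+w$ be the radial function of the rescaled section $\tilde S$. Then $w$ is bounded and
\begin{equation}\label{rad}
w(1+w/2)=\tilde H-\tfrac12-\varphi((1+w)\vartheta).
\end{equation}
So $\|w\|_{L^2}\le C\|\varphi\|_*$. We have
\[
\frac ak=\int(1+w)^nd\vartheta,\qquad\nabla h=-\varrho A^{-1/2}\,\frac{\int y\tilde g}{\int g_0}.
\]
The moments of $\tilde S$ of order $j=0,1,2$ equal $\frac{n|\mathbf B_2^n|}{n+j}\int(1+w)^{n+j}\vartheta^{\otimes j}d\vartheta$. When $\log\ell$ is expanded, the terms linear in $w$ cancel, and
\begin{equation}\label{logl}
\begin{aligned}
\log\ell={}&n(n+2)\Big(\int w^2d\vartheta-n\Big\|\int w\vartheta\,d\vartheta\Big\|^2\Big)\\
&+O\Big(\Big\|\int w\,\vartheta\otimes\vartheta\,d\vartheta\Big\|^2+\int|w|^3d\vartheta\Big).
\end{aligned}
\end{equation}
This proves (i).

In case (ii), $(\tilde H-\frac12)/\varrho$ is bounded. If it tends to $H'$ along a subsequence, then $(\tilde g-g_0)/\varrho\to(H'-\varphi_3)\mathbf 1_{\mathbf B_2^n}$ in $L^1$. The limit has integral zero and $\varphi_3$ is odd, so $H'=0$. By \eqref{rad}, $w/\varrho\to-\varphi_3$ in $L^2(\mathbb S^{n-1})$.

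As $\varphi_3$ is odd and $w$ is bounded, $k-a=o(\varrho)$ and the error in \eqref{logl} is $o(\varrho^2)$. The moments of the sphere are
\[
\int\varphi_3^2\,d\vartheta=\frac{2\|T\|^2+3\|\tau\|^2}{12n(n+2)(n+4)},\qquad\int\varphi_3\vartheta\,d\vartheta=\frac{\tau}{2n(n+2)} .
\]
They give
\[
\frac{\int y\tilde g}{\varrho\int g_0}\to-\frac{\tau}{2(n+4)},\qquad\frac{\log\ell}{\varrho^2}\to\frac{\|T_0\|^2}{6(n+4)} .
\]
Substituting the value of $\varrho^2$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) By Lemma \ref{ident} it is enough to show that $D^*(t)+t\approx\Omega(\sqrt t)+t$. Taylor's formula along almost every ray from $x$ gives
\begin{equation}\label{taylor}
\|\varphi\|_*^2\le C\int_{\mathbb S^{n-1}}\int_0^C\|A(x+r\sqrt t\,\vartheta)-A(x)\|^2\,dr\,d\vartheta .
\end{equation}
Hence $\E\|\varphi\|_*^2\le C(\Omega(\sqrt t)+t)$. Lemma \ref{pert}(i) and \eqref{D1} give $D^*\le C(\Omega(\sqrt t)+t)$.

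Conversely, let $\|y\|\le\sqrt t$. As a function of $x$, $\hat h$ has gradient at most $C\|\nabla h\|/t$. By \eqref{shift} and \eqref{D1},
\[
\E(\hat h(\cdot+y)-\hat h)^2\le C(D_2+t),\qquad\E\big((\hat h-a)^2(\cdot+y)\big)\le C(D_1+t).
\]
So $\E(a(\cdot+y)-a)^2\le C(D^*+t)$. Lemma \ref{null} now gives $\Omega(\sqrt t)\le C(D^*+t)$.

(ii) If $E(t)=O(t)$, then by (i) the difference quotients of $A$ are bounded in $L^2(f\,dx)$. So $\nabla^3\psi\in L^2(f\,dx)$.

Conversely, assume that $\nabla^3\psi\in L^2(f\,dx)$. Then $A\sqrt f$ and $\sqrt f$ belong to $W^{1,2}(\R^n)$. Since $A$ is bounded, the product rule for differences gives
\[
\E\|A(\cdot+y)-A-\partial_yA\|^2=o(\|y\|^2).
\]
With $T$ as in the theorem, the argument for \eqref{taylor} yields $\E\|\varphi-\varrho\varphi_3\|_*^2=o(t)$. Thus every sequence $t\to0$ has a subsequence along which the hypothesis of Lemma \ref{pert}(ii) holds for almost every $x$, and along which $\|\varphi\|_*/\sqrt t$ has a majorant in $L^2(f\,dx)$. Here $\tau=(n+2)A^{-1/2}\nabla a/a$, so $\nabla h/t\to A^{-1}\nabla a$.

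Fix such an $x$. On the segment from $x_t$ to $x$ we have $\nabla u_t=p+O(t)$. The rescaled sections with these slopes converge to the unit ball, because $\varphi\to0$ locally uniformly. By Proposition \ref{dupin}, $\nabla^2u_t\to A$ uniformly on the segment. So \eqref{breg2} gives
\[
\frac{u_t-\psi-h}{t^2}\to\frac12\langle A^{-1}\nabla a,\nabla a\rangle .
\]
Also $k$, $\eta$, $\hat h$ and $\xi$ tend to $a$ almost everywhere.

Lemma \ref{pert}(i) allows us to use dominated convergence. The limits do not depend on the subsequence, and $\A_1\A_\gamma t=\frac{\gamma t}{2(\gamma+1)}$. Therefore, as $t\to0$,
\begin{align*}
\frac{D_1}t&\to0,\qquad\frac{D_2}t\to\frac{n+1}2\,\E\langle A^{-1}\nabla a,\nabla a\rangle,\qquad\frac{D_3}t\to\frac{\gamma}{2(\gamma+1)}\cdot\frac{\E(a^2\|T_0\|^2)}{3(n+2)},\\
\frac{D_4}t&\to\frac\gamma{2(\gamma+1)}\,\E\big(a\langle A^{-1}\nabla a,\nabla\psi\rangle-a^2\big)-\frac{n+1}2\,\E a^2 .
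\end{align*}
We have
\[
\frac\gamma{\gamma+1}=\frac{(n+1)(n+4)}{n^2+7n+8},\qquad n+1+\frac\gamma{\gamma+1}=\frac{(n+1)(n+2)(n+6)}{n^2+7n+8}.
\]
So the four limits add up to $\big(n+1+\frac\gamma{\gamma+1}\big)as_2(f)$. By \eqref{id}, the function $\phi(t)=E(t)-t\,as_2(f)$ satisfies $(n+1)\phi+\A_\gamma\phi=o(t)$. By \eqref{invert}, $\phi(t)=o(t)$. This completes the proof.
\end{proof}

\end{document}
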